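\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\carre}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\range}{range}
\newcommand{\vol}{{\rm vol}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theor}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the locality of the relative torsion}
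\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} The relative torsion $\cR$ compares the deRham
complex and the Morse complex of a closed manifold $M$, with coefficients in a
flat bundle of finite type Hilbert modules carrying a Hermitian structure
$\mu$. We give a short proof of the following result of Burghelea, Friedlander
and Kappeler.

\medskip

\noindent{\bf Theorem} {\em (i) If $\mu$ is parallel near the critical points,
$\log\cR$ is the integral of a local density which vanishes near them.
(ii) If $\mu$ is parallel everywhere, $\cR=1$.}

\medskip

\noindent The dimension and the representation are arbitrary, and determinant
class is not assumed. The proof needs no Mayer--Vietoris formula, no local index
theorem, no product formula and no previously known case of the
Cheeger--M\"uller theorem.

\bigskip

\noindent{\bf Table of contents}

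\medskip

\noindent
\begin{tabular}{ll}
0. & Introduction and statement of the result\\
1. & Operators and complexes\\
   & 1.1\ \ Operators\qquad 1.2\ \ Complexes\\
2. & Relative torsion and its Witten deformation\\
   & 2.1\ \ Relative torsion\qquad 2.2\ \ Witten deformation\\
3. & Anomalies for the relative torsion\\
4. & Proof of Theorem 0.1\\
   & 4.1\ \ Outline of the proof\\
   & 4.2\ \ Asymptotic expansion of $\log\cR_{sm}(t)$\\
   & 4.3\ \ Asymptotic expansion of $\log T_{la}(t)$
\end{tabular}

\setcounter{section}{-1}
\section{Introduction and statement of the result}

Fix a closed connected manifold $M$ of dimension $n\ge1$, a von Neumann algebra
$\cA$ with a finite faithful normal trace, and a representation $\rho$ of
$\pi_1(M)$ on an $\cA$-Hilbert module $\cW$ of finite type. Let $\cE\to M$ be
the resulting flat bundle, $\mu$ a Hermitian structure on it, and $g$ a
Riemannian metric. We write $\Lambda=\Lambda^*T^*M\otimes\cE$, $d$ for the
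exterior differential, $\Delta=dd^*+d^*d$, and $H_m$ for the Sobolev space of
order $m\in\R$ of sections of $\Lambda$.

A generalized triangulation $\tau=(h,g')$ consists of a function and a
Riemannian metric subject to three conditions:

\begin{itemize}
\item[(T1)] $h$ is Morse, and its value at each critical point is the index;
\item[(T2)] the flow of $-{\rm grad}_{g'}h$ is Morse--Smale;
\item[(T3)] a critical point of index $q$ has a chart in which $g'$ is Euclidean
and $h=q-\frac12\sum_{i\le q}y_i^2+\frac12\sum_{i>q}y_i^2$.
\end{itemize}

\noindent Let $Cr(h)$ be the critical set, and orient the unstable manifolds
$W_x^-$. The Morse complex $(\cC,\delta)$ has $\cC^q=\bigoplus_{h(x)=q}\cE_x$,
the sum being over critical points, with the inner product given by $\mu$.
Trivializing $\cE$ over $W_x^-$ by parallel transport, one defines
$(\Int\omega)(x)=\int_{W_x^-}\omega$.

A morphism $f$ from the deRham complex to $\cC$ has a mapping cone
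\begin{equation}\label{cone}
\cC(f)^k=\cC^{k-1}\oplus H_0^k,\qquad
\partial(c,\omega)=(-\delta c+f\omega,\ d\omega).
\end{equation}
When its Laplacian $\Box=\partial\partial^*+\partial^*\partial$ is invertible,
its torsion is defined by
\begin{equation}\label{tors}
\log T=\tfrac12\sum_k(-1)^{k+1}k\log\det\Box_k,\qquad
\log\det\Box_k=-\tfrac{d}{dz}\big|_{z=0}\Tr\Box_k^{-z}.
\end{equation}
The {\em relative torsion} of $\cF=(M,\rho,\mu,g,\tau)$ is
\[
\cR=T\big(\cC(\Int\,(\Id+\Delta)^{-\sigma/2})\big),\qquad \sigma>n/2+1 .
\]
The notion is due to Carey, Mathai and Mishchenko [CMM], and this form of it to
[BFK]. Section 2 shows again that it is well defined.

We call a density a {\em local quantity} if its value at a point is given by a
universal formula in finite jets of $g$, $g'$, $h$ and $\mu$ at that point,
whichever chart and flat trivialization of $\cE$ are used. The following is
[BFK, Theorem 0.1].

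\begin{theor}
There is a local quantity $\alpha_\cF$, a smooth density on $M\setminus Cr(h)$,
which vanishes on every open set where $\mu$ is parallel, such that:

(i) if $\mu$ is parallel near $Cr(h)$, then
$\log\cR=\int_{M\setminus Cr(h)}\alpha_\cF$;

(ii) if $\mu$ is parallel, then $\cR=1$.
\end{theor}

For pairs $(M,\rho)$ of determinant class, $\cR$ is the quotient of the analytic
and Reidemeister torsions [BFK, (2.15)]. So (ii) contains the theorem of Cheeger
[C] and M\"uller [M], and its extension in [BFKM]. Our density is obtained from
an explicit recursion. Its expression through the Mathai--Quillen form ([BZ],
[BFK2]) is a further result, which we do not reprove.

The closest earlier arguments are those of [BFK1], [BFKM] and [BFK], and we keep
their plan. One applies Witten's deformation [Wi],
\[
d_t=e^{-th}de^{th},\qquad D_t=d_t+d_t^*,\qquad \Delta_t=D_t^2,
\]
separates the small and the large spectrum, and reads off the constant term of
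an expansion as $t\to\infty$. In [BFK] the large spectrum is accessible only by
comparing two systems, through a Mayer--Vietoris formula for determinants. That
proof also draws on local index theory, on a product formula and on the
Cheeger--M\"uller theorem for the trivial representation. Braverman [Br] removed
the Mayer--Vietoris formula for $\cA=\mathbb C$, odd $n$ and a flat metric on
$\det\cE$. He still compares two manifolds, and he quotes the asymptotics of
determinants with parameter, the small spectrum analysis, topological invariance
and a product formula. Bismut and Zhang [BZ], followed by Zhang [Z] for covering
spaces, compute directly, using local index techniques.

Three observations shorten the argument.

\begin{itemize}
\item[1.] The torsion of $\cC(f)$ depends only on the homotopy class of $f$.
Hence $(\Id+\Delta)^{-\sigma/2}$ may be replaced by a spectral projector, which
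splits the cone into an orthogonal sum. No additivity theorem for exact
sequences or for compositions is needed.
\item[2.] Because of the spectral gap, only times $u\le t^{-1/2}$ of the heat
flow contribute to the large spectrum. For these times one elementary expansion
applies away from $Cr(h)$, and Mehler's formula near $Cr(h)$. So the large
spectrum can be treated on $M$ itself.
\item[3.] After the degree $N$ is replaced by $N-n/2$, the density vanishes
{\em pointwise} where $\mu$ is parallel, by a count of signs. There is no
universal constant left to determine.
\end{itemize}

Most of the tools are borrowed. The variation formula (Lemma 1.3) is the
computation of Ray and Singer [RS]. Lemma 1.1 is the classical construction of
the heat symbol (cf.\ [Gi]), with $t$ treated as a covariable, as it is for the
resolvent in [BFK1]. Expansions coupling $u$ and $t$ also appear in [BZ] and
[DY]. The two symmetries behind Lemma 1.2 are used in [BFK] to compare $h$ with
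$n-h$, and the shift $N-n/2$ and Mehler's formula are used in [BZ].
Proposition 2.2 goes back to [HS]; we prove it along the lines of [BZ2], [BFKM]
and [Si]. The localization by the wave equation comes from [CGT].

\medskip

The following standard facts are used without proof. All operators are
$\cA$-linear, and traces and dimensions are those of von Neumann.

\begin{itemize}
\item[(S1)] On a module of finite type, $\tr b=\sum_i\langle bw_i,w_i\rangle$
for finitely many fixed vectors $w_i$. On its tensor product with a Hilbert
space, $\Tr$ is the tensor product of $\tr$ and the ordinary trace. Bounded
operators with $\|B\|_1:=\Tr|B|<\infty$ (trace class) form an ideal, on which
$\Tr$ is cyclic. It contains all bounded operators which factor through a module
of finite type.
\item[(S2)] Up to equivalent norms, $H_m$ does not depend on $(g,\mu)$. The
operator $\Delta$ is selfadjoint on $H_2$, and $(\Id+\Delta)^{m/2}:H_m\to H_0$
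is an isomorphism. One has $H_m\subset C^0$ for $m>n/2$, and
$(\Id+\Delta)^{-m/2}$ is of trace class for $m>n$ (cf.\ [BFKM, section 2]).
\item[(S3)] $\Int d=\delta\Int$ and
$|(\Int\omega)(x)|\le C\sup_{W_x^-}|\omega|$. This rests on Laudenbach's
description of $\overline{W_x^-}$ in the appendix to [BZ], and already underlies
the definition of $\cR$.
\item[(S4)] On a complete manifold, $e^{ivD_t}$ enlarges supports by a distance
at most $|v|$, for every $t$. This is the energy estimate of [Ch], in which the
dimension of the fiber plays no role.
\item[(S5)] On $\R$, the operator $-\partial_y^2+t^2y^2$ has simple eigenvalues
$t,3t,5t,\dots$ and ground state $e^{-ty^2/2}$. On the diagonal its heat kernel
at time $u$ is $(2\sinh ut)^{-1}(\kappa/\pi)^{1/2}e^{-\kappa y^2}$, where
$\kappa=t\tanh ut$ (Mehler).
\end{itemize}

\noindent Section 1 contains the heat expansion and the variation formula.
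Section 2 treats the definition of $\cR$ and the small spectrum. Section 3
records how $\cR$ changes with $g$ and $\mu$. Section 4 treats the large
spectrum and completes the proof.

We write $\Str=\Tr(-1)^N$, $\str=\tr(-1)^N$ and $N_0=N-n/2$. Positive constants
$c$ and $C$ may change from line to line.

\section{Operators and complexes}

\subsection{Operators}

Call a continuous function $F$ on $(0,\infty)$ {\em regular} if it decays
exponentially at infinity and, as $u\to0$, equals a finite sum
$\sum_{j\ge0}c_ju^{-j/2}$ plus $O(u^{1/2})$. We write $c_0(F)$ for the constant
term of such an expansion. The function
$\zeta_F(z)=\Gamma(z)^{-1}\int_0^\infty u^{z-1}F(u)\,du$ continues
holomorphically to $z=0$, where its value is $c_0(F)$. Put $Z[F]=\zeta_F'(0)$.
Directly from the definition,
\begin{align}
Z[F]&=\int_0^\infty F(u)\frac{du}{u}
 &&\text{if this converges absolutely,}\label{Z1}\\
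Z[F(\lambda u)]&=Z[F]-c_0(F)\log\lambda&&\text{for }\lambda>0,\label{Z2}\\
Z[uF'(u)]&=-c_0(F)&&\text{if $uF'$ is regular too.}\label{Z3}
\end{align}

An {\em endomorphism} will mean a smooth $\cA$-linear bundle map. Since
$D_t=D_0+t(dh\wedge+\,\iota_{{\rm grad}\,h})$, and the last operator
anticommutes with the symbol of $D_0$, we have
\[
\Delta_t=\Delta+tQ+t^2|dh|^2
\]
for a selfadjoint endomorphism $Q$ of $\Lambda$. For $t\ge1$ this gives
$\|\omega\|_{m+2}\le C(\|(\Id+\Delta_t)\omega\|_m+t^2\|\omega\|_m)$. By
induction on $j$, and then by (S2),
\begin{equation}\label{ell}
\|\omega\|_{2j}\le C_jt^{2j}\|(\Id+\Delta_t)^j\omega\|_0,\qquad
\Tr(\Id+\Delta_t)^{-n-1}\le Ct^{2n+2}.
\end{equation}

\begin{lemma}
There are endomorphisms $k_0(s),\dots,k_n(s)$ of $\Lambda$, $s\in\R$, with the
following properties.

(i) $e^{s^2|dh|^2}k_j(s)$ is a polynomial in $s$, and $k_j(-s)=(-1)^jk_j(s)$.

(ii) In every chart and unitary trivialization of $\Lambda$, $k_j(s)$ is given
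by the same formula in finite jets of the coefficients of $\Delta_t$.

(iii) Let $A$ be an endomorphism, $\eps=\sqrt u\le1$ and $s=\eps t$. Then
\begin{equation}\label{heat}
\Tr(Ae^{-u\Delta_t})=\sum_{j=0}^n\eps^{j-n}\int_M\tr(Ak_j(s))\,d\vol
+O\Big(\frac{\eps}{1+|s|}\Big).
\end{equation}
The estimate is uniform for bounded $s$ and in compact smooth families of
$(g,\mu,A)$. If $dh$ has no zero on $\supp A$, it is uniform for all $s\in\R$.
\end{lemma}

\pf Suppose first that $A$ is supported in a chart $U$. Trivialize $\Lambda|_U$
unitarily and absorb the square root of the volume density, so that the $L^2$
sections over $U$ form $L^2(U,dx)\otimes{\cal V}$ with ${\cal V}$ of finite
type. Take a real $\chi\in C_c^\infty(U)$ equal to $1$ near $\supp A$. If $dh$
has no zero on $\supp A$, arrange that it has none on $\supp\chi$. Put
$e_\xi=e^{ix\cdot\xi/\eps}$. By (S1) and Plancherel's formula,
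\begin{equation}\label{planch}
\Tr(Ae^{-u\Delta_t})=(2\pi\eps)^{-n}\sum_i\int_{\R^n}
\langle Ae^{-u\Delta_t}\chi e_\xi w_i,\ \chi e_\xi w_i\rangle\,d\xi .
\end{equation}
With $\nu=(\xi,s)$ we have
\[
e_\xi^{-1}\,u\Delta_t\,e_\xi=p+\eps L_1+\eps^2L_2,\qquad
p=|\xi|_g^2+s^2|dh|^2 .
\]
Here $L_1$ is a first order differential operator depending linearly on $\nu$,
and $L_2=\Delta$. In both cases of (iii), $p\ge c|\nu|^2-C$ on $\supp\chi$.

Define operator valued functions $a_j(v,x,\nu)$ by $a_{-1}=0$,
$a_0=e^{-vp}\chi$, and
\begin{equation}\label{rec}
(\partial_v+p)a_j=-L_1a_{j-1}-L_2a_{j-2},\qquad a_j|_{v=0}=0\qquad(j\ge1).
\end{equation}
Say that a function has {\em weight} $j$ if it is a finite sum of terms
$e^{-vp}v^l\phi(x,\nu)$, with $\phi$ a homogeneous polynomial of degree $2l-j$
in $\nu$ whose coefficients are smooth and supported in $\supp\chi$.
Differentiation in $x$ preserves the weight and $L_1$ lowers it by $1$. Solving
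(\ref{rec}) replaces $v^l$ by $v^{l+1}/(l+1)$, which raises it by $2$. So $a_j$
has weight $j$. For $b$ of weight $j$, the bound on $p$ gives
\begin{equation}\label{wt}
\int_0^1\sup_x\|b(v,x,\nu)\|\,dv\le C(1+|\nu|)^{-j-2}.
\end{equation}
The sum $a=\sum_{j\le n}\eps^ja_j$ has initial value $\chi$ and satisfies
\[
(\partial_v+p+\eps L_1+\eps^2L_2)a
=\eps^{n+1}(L_1a_n+L_2a_{n-1})+\eps^{n+2}L_2a_n .
\]
The two terms on the right have weights $n-1$ and $n$. Since $e^{-vu\Delta_t}$
is a contraction, Duhamel's formula and (\ref{wt}) yield
\[
\|e^{-u\Delta_t}\chi e_\xi w_i-e_\xi a(1)w_i\|_0
\le C\eps^{n+1}(1+|\nu|)^{-n-1}.
\]
Insert this in (\ref{planch}). As
$\int(1+|\nu|)^{-n-1}d\xi\le C(1+|s|)^{-1}$, we obtain (\ref{heat}), where on
the interior of $\{\chi=1\}$
\[
k_j(s)\,d\vol=(2\pi)^{-n}\Big(\int_{\R^n}a_j(1,x,\xi,s)\,d\xi\Big)dx .
\]
The polynomials in $a_j$ have degree $\equiv j \pmod 2$, and their terms odd in
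$\xi$ integrate to zero. This proves (i). Letting $\eps\to0$ with $s$ fixed, we
see that (\ref{heat}) determines $\int\tr(Ak_j(s))\,d\vol$ for all $A$ supported
in $U$, and therefore determines $k_j(s)$. So $k_j(s)$ is independent of the
chart and trivialization, which proves (ii). A partition of unity gives (iii)
for general $A$. \carre

For fixed $t$ we may expand $k_j(\eps t)$ in powers of $\eps$. Thus
$\Tr(Ae^{-u\Delta_t})$ has an expansion at $u=0$ of the kind required above, and
\begin{equation}\label{c0}
c_0\big(\Tr(Ae^{-u\Delta_t})\big)
=\sum_{j=0}^n\frac{t^{n-j}}{(n-j)!}\int_M\tr\big(Ak_j^{(n-j)}(0)\big)\,d\vol
\end{equation}
is a polynomial in $t$.

\begin{lemma}
Let $A$ be a degree preserving endomorphism of $\Lambda^*T^*M$ which
anticommutes with the (locally defined) Hodge operator $\star$. On any open set
where $\mu$ is parallel, $\str(Ak_n(s))=0$ for all $s$.
\end{lemma}

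\pf On such a set $d^*=\pm\star d\,\star$, so
$\star\Delta_t\star^{-1}=\Delta_{-t}$. Viewing $\star$ as a change of unitary
trivialization, we get $\star k_n(s)\star^{-1}=k_n(-s)=(-1)^nk_n(s)$ from
Lemma 1.1 (ii) and (i). Also, conjugation by $\star$ multiplies $\str$ by
$(-1)^n$ and $A$ by $-1$. Hence
\[
\str(Ak_n(s))=(-1)^n\cdot(-1)\cdot(-1)^n\str(Ak_n(s)),
\]
and the claim follows. \carre

\subsection{Complexes}

A complex of Hilbert modules is {\em acyclic} if the kernel of its closed
differential $\partial$ equals the range. This is equivalent to the
invertibility of $\Box$, and the bottom of the spectrum of $\Box$ is then
\begin{equation}\label{gap}
\inf_{a\notin\ker\partial}\ \|\partial a\|^2/{\rm dist}(a,\ker\partial)^2 .
\end{equation}
When the heat traces are regular, (\ref{tors}) reads
$\log T=\frac12Z[\Str(Ne^{-u\Box})]$. Recall also that $\Str e^{-u\Box}$ does
not depend on $u$, its derivative being the supertrace of a supercommutator.

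Call a morphism $f$ from the deRham complex to $\cC$ {\em admissible} if it is
bounded on $H_{-1}$, so that $f^*$ maps $\cC$ to $H_1$. Put
$\cG_m=\cC\oplus H_m$. In $\cC(f)$, both $\partial$ and $\partial^*$ map $\cG_m$
to $\cG_{m-1}$ for $m=1,2$, and
\[
\Box=\begin{pmatrix}0&0\\0&\Delta\end{pmatrix}+\Phi,\qquad
\Phi=\begin{pmatrix}\delta\delta^*+\delta^*\delta+ff^*&fd^*-\delta^*f\\
df^*-f^*\delta&f^*f\end{pmatrix}.
\]
Every entry of $\Phi$ is bounded and factors through $\cC$. So $\Box$ is
selfadjoint on $\cG_2$, $\Phi$ is of trace class, and by Duhamel's formula
\begin{equation}\label{duh}
\|e^{-u\Box}-\Id\oplus\, e^{-u\Delta}\|_1\le u\|\Phi\|_1 .
\end{equation}
With Lemma 1.1, this shows that $T(\cC(f))$ is defined if $\cC(f)$ is acyclic.

An {\em admissible homotopy} is a bounded map $\ell:H_{-2}\to\cC$ of degree
$-1$. It gives admissible morphisms $f_v=f+v(\delta\ell+\ell d)$. With
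$\hat\ell(c,\omega)=(\ell\omega,0)$, one checks from (\ref{cone}) that
$G_v=\Id+v\hat\ell$ is an isomorphism of complexes $\cC(f)\to\cC(f_v)$.

\begin{lemma}
Consider a fixed acyclic complex with inner products
$\langle\cdot,\cdot\rangle_v$, $0\le v\le1$, in one of the following situations:

(a) a complex of finite type, with any smooth family of inner products;

(b) a cone $\cC(f)$, $f$ admissible, with the inner products defined by a smooth
family $(g_v,\mu_v)$;

(c) a cone $\cC(f)$, $f$ admissible, with
$\langle a,b\rangle_v=\langle G_va,G_vb\rangle$.

\noindent Define $V_v$ by
$\frac{d}{dv}\langle a,b\rangle_v=\langle V_va,b\rangle_v$. Then
\[
\log T_1-\log T_0=-\tfrac12\int_0^1c_0\big(\Str(V_ve^{-u\Box_v})\big)\,dv .
\]
In case (c) the right side is zero.
\end{lemma}

\pf In cases (b) and (c), $V_v$ is bounded on $\cG_0$, $\cG_1$ and $\cG_2$, and
$\Box_v:\cG_2\to\cG_0$ is smooth in $v$. The operator $e^{-u\Box/2}$ is of trace
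class into $\cG_2$ and commutes with $\partial$ and $\partial^*$. Splitting
$e^{-u\Box}$ into two such factors justifies the cyclic permutations below.

Differentiating
$\langle\partial a,b\rangle_v=\langle a,\partial^*b\rangle_v$ gives
$\dot\partial^*=\partial^*V-V\partial^*$. Using $N\partial-\partial N=\partial$,
we find
\begin{align*}
\tfrac{d}{dv}\Str(Ne^{-u\Box})
&=-u\Str\big(N(\partial\dot\partial^*+\dot\partial^*\partial)e^{-u\Box}\big)
=-u\Str(\partial\dot\partial^*e^{-u\Box})\\
&=-u\Str(\Box Ve^{-u\Box})=u\,\partial_u\Str(Ve^{-u\Box}).
\end{align*}
Thus $\Str(Ne^{-u\Box_1})-\Str(Ne^{-u\Box_0})=uF'(u)$, where
$F(u)=\int_0^1\Str(V_ve^{-u\Box_v})\,dv$. By (\ref{Z3}) it remains to see that
the integrand is regular, uniformly in $v$.

It decays uniformly at infinity by (\ref{gap}), because the norms are uniformly
equivalent. The expansion at $u=0$ is clear in case (a), and follows from
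(\ref{duh}) and Lemma 1.1 in case (b). In case (c),
$V_v=G_v^{-1}(\hat\ell+\hat\ell^*)G_v$, so the integrand is
$\Str((\hat\ell+\hat\ell^*)e^{-u\Box'})$ with $\Box'$ the Laplacian of
$\cC(f_v)$. As $\hat\ell+\hat\ell^*$ is off-diagonal, (\ref{duh}) shows that
this is $O(u)$. \carre

\begin{prop}
(i) If two admissible morphisms differ by an admissible homotopy and one cone is
acyclic, so is the other, and their torsions agree.

(ii) If $f$ is an isomorphism between complexes of finite type, its cone is
acyclic and $\log T(\cC(f))=\frac12\Str\log(f^*f)$.
\end{prop}

\pf (i) The cones are isomorphic by $G_1$, and Lemma 1.3 (c) applies.

(ii) Suppose first that $f$ is unitary. Then $\Box$ consists of two copies of
$\Id+\Delta'$, where $\Delta'$ is the Laplacian of the source, and one copy is
shifted up by one degree. So the cone is acyclic, and
$\Str(Ne^{-u\Box})=-e^{-u}\Str e^{-u\Delta'}$ is a constant multiple of
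$e^{-u}$. Since $Z[e^{-u}]=0$, we get $\log T=0$. In general, give the source
the inner products $\langle(f^*f)^{1-v}\cdot,\cdot\rangle$. Then $f$ is unitary
at $v=0$, and $V=0\oplus(-\log f^*f)$. Apply Lemma 1.3 (a). \carre

\section{Relative torsion and its Witten deformation}

\subsection{Relative torsion}

A {\em regularizer} is an operator $S=\varphi(\Delta')$, where $\Delta'$ is the
Laplacian of any metric and Hermitian structure, and $\varphi(\lambda)$ is either
$(1+\lambda)^{-\sigma/2}$ with $\sigma>n/2+1$ or the characteristic function of
$[0,1]$. It commutes with $d$ and raises the Sobolev order by more than $n/2+1$.
By (S2) and (S3), $\Int S$ is admissible.

\begin{lemma}
Equip all the cones $\cC(\Int S)$ with the inner product given by $(g,\mu)$. If
one of them is acyclic, all are, and all have the same torsion.
\end{lemma}

\pf For $S=\varphi(\Delta')$ put $K=d^{*\prime}\psi(\Delta')$, where
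$\psi(\lambda)=(1-\varphi(\lambda))/\lambda$ and $d^{*\prime}$ is the adjoint
belonging to $\Delta'$. Since $(1+\lambda)\psi$ is bounded, $K$ maps $H_m$ to
$H_{m+1}$ for all $m$, and $\Id-S=dK+Kd$. For two regularizers,
\[
S_1-S_0=S_1(\Id-S_0)-(\Id-S_1)S_0=dL+Ld,\qquad L=S_1K_0-K_1S_0 .
\]
The operator $L$ raises the Sobolev order by more than $n/2+2$. So $\Int L$ is
an admissible homotopy, and Proposition 1.4 (i) applies. \carre

The next subsection exhibits an acyclic cone. It follows that $\cR$ is well
defined, and that {\em any} regularizer may be used to compute it.

\subsection{Witten deformation}

In this subsection $g=g'$, and $\mu$ is parallel near $Cr(h)$. Choose $r>0$ so
that the balls $B_x=\{|y|<4r\}$ in the charts (T3) are disjoint and $\mu$ is
parallel on them. Fix a radial function $\eta$ on $\R^n$, with $0\le\eta\le1$,
equal to $1$ for $|y|\le r$, supported in $|y|<2r$, and with
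$\eta_0=\sqrt{1-\eta^2}$ smooth. We also write $\eta$ for the function on $M$
which equals $\eta(y)$ on each $B_x$ and zero elsewhere.

Let $\cR(t)$ be the relative torsion for the Hermitian structure
$\mu_t=e^{-2th}\mu$. Multiplication by $e^{-th}$ carries the deRham and Morse
complexes of $\mu_t$ isometrically onto $(H_0,d_t)$ and $(\cC,e^{-t}\delta)$
with the inner products of $\mu$. The Laplacian becomes $\Delta_t$, and $\Int$
becomes
\[
(I_t\omega)(x)=\int_{W_x^-}e^{t(h-q)}\omega,\qquad q=h(x).
\]
Since $h\le q$ on $W_x^-$, (S3) gives $\|I_t\omega\|\le C\|\omega\|_{C^0}$
uniformly in $t\ge0$.

On $B_x$, the operator $\Delta_t$ coincides with the model operator
\begin{equation}\label{model}
\Delta_t^x=\sum_{i=1}^n\big(-\partial_i^2+t^2y_i^2+th_i(2N_i-1)\big)
\end{equation}
on $\cE_x$-valued forms on $\R^n$. Here $h_i=-1$ for $i\le q$, $h_i=1$ for
$i>q$, and $N_i$ is the degree in $dy_i$. By (S5), the kernel of $\Delta_t^x$ is
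$e^{-t|y|^2/2}dy^-\otimes\cE_x$, where $dy^-=\pm dy_1\wedge\dots\wedge dy_q$ is
positive on $W_x^-$. The rest of its spectrum lies in $[2t,\infty)$.

Let $P_t$ be the spectral projector of $\Delta_t$ for $[0,1]$.

\begin{prop}
For large $t$:

(i) the spectrum of $\Delta_t$ lies in $[0,e^{-ct}]\cup[t/2,\infty)$;

(ii) there is a degree preserving isomorphism $U_t:\cC\to\range P_t$ such that,
in operator norm on $\cC^q$,
\[
U_t^*U_t=\Id+O(e^{-ct}),\qquad
I_tU_t=(t/\pi)^{n/4-q/2}\big(\Id+O(e^{-ct})\big).
\]
\end{prop}

\pf Define $J_t:\cC\to H_0$ by
$J_tw=\gamma_t\,\eta\,e^{-t|y|^2/2}dy^-\otimes w$ for $w\in\cE_x$. The constant
$\gamma_t=(t/\pi)^{n/4}(1+O(e^{-ct}))$ is chosen so that $J_t$ is an isometry.
As $\Delta_tJ_tw$ vanishes for $|y|<r$, we have
\begin{equation}\label{quasi}
\|\Delta_t^jJ_t\|=O(e^{-ct})\qquad\text{for each } j\ge1 .
\end{equation}
Let $\omega\in H_2$ be orthogonal to $J_t\cC$. Then $\eta\omega$ is orthogonal
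to the kernels of the model operators, so
$\|D_t\eta\omega\|^2\ge2t\|\eta\omega\|^2$. Since $|dh|\ge c$ on $\supp\eta_0$,
also $\|D_t\eta_0\omega\|^2\ge(ct^2-Ct)\|\eta_0\omega\|^2$. The commutators of
$D_t$ with $\eta$ and $\eta_0$ do not depend on $t$, and $\eta^2+\eta_0^2=1$.
Hence, for large $t$,
\begin{equation}\label{ims}
\|D_t\omega\|^2\ge\|D_t\eta\omega\|^2+\|D_t\eta_0\omega\|^2-C\|\omega\|^2
\ge t\|\omega\|^2 .
\end{equation}
Put $\Pi=\Id-J_tJ_t^*$. By (\ref{ims}), $\Pi\Delta_t\Pi$ has spectrum in
$\{0\}\cup[t,\infty)$. By (\ref{quasi}), it differs from $\Delta_t$ by an
operator of norm $O(e^{-ct})$. This proves (i).

Put $U_t=P_tJ_t$. For $j\ge1$ we have
$\|(\Id+\Delta_t)^j(\Id-P_t)J_t\|\le2^j\|\Delta_t^jJ_t\|$. So (\ref{ell}),
(\ref{quasi}) and Sobolev's embedding give
\begin{equation}\label{sup}
\|(U_t-J_t)w\|_{C^0}\le Ce^{-ct}\|w\|.
\end{equation}
In particular $U_t^*U_t=\Id+O(e^{-ct})$, and $U_t$ has closed range. An element
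of $\range P_t$ orthogonal to $U_t\cC$ is orthogonal to $J_t\cC$, and so
vanishes by (\ref{ims}). Therefore $U_t$ is an isomorphism.

Let $x$ have index $q$. On every ball of index $q$ one has $h>q-8r^2$, and the
part of $W_x^-$ on which this inequality holds is the coordinate $q$-disc of
$B_x$. So on $\cC^q$ the map $I_tJ_t$ is the scalar
\[
\gamma_t\int_{\R^q}\eta\,e^{-t|y|^2}dy=(t/\pi)^{n/4-q/2}(1+O(e^{-ct})).
\]
Together with (\ref{sup}) and the uniform bound on $I_t$, this proves (ii).
\carre

Now use as regularizer the spectral projector of the Laplacian of $\mu_t$. The
cone is then isometric to the orthogonal sum of two complexes: the cone of
$I_t:\range P_t\to\cC$, and $(\range(\Id-P_t),d_t)$. For large $t$ the first is
acyclic because $I_t$ is an isomorphism, and the second because its Laplacian is
invertible. Acyclicity does not depend on the inner product, and there always is
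a Hermitian structure parallel near $Cr(h)$. So the hypothesis of Lemma 2.1
holds for every $\cF$. Writing $\cR_{sm}(t)$ and $T_{la}(t)$ for the torsions of
the two summands, we have
\begin{equation}\label{split}
\log\cR(t)=\log\cR_{sm}(t)+\log T_{la}(t).
\end{equation}

\section{Anomalies for the relative torsion}

Let $(g_v,\mu_v)$, $0\le v\le1$, be a smooth family. The variation of the inner
product is given by an endomorphism $V_v$ of $\Lambda$ and an operator
$V_v^\cC$ on $\cC$. By Lemma 2.1 we may use one regularizer for all $v$. Lemma
1.3 (b) and (\ref{duh}) then give
\begin{equation}\label{anom}
\log\cR_1-\log\cR_0=-\tfrac12\int_0^1
\Big(c_0\big(\Str(V_ve^{-u\Delta(g_v,\mu_v)})\big)-\Str V_v^\cC\Big)dv .
\end{equation}
The sign of the last term comes from the shift of degree in (\ref{cone}).

\begin{prop}[Metric anomaly]
$\log\cR(g)-\log\cR(g')=\int_M\alpha''$ for a local quantity $\alpha''$ which
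vanishes on every open set where $\mu$ is parallel.
\end{prop}

\pf Take $g_v=(1-v)g'+vg$ and $\mu_v=\mu$. Then $V_v^\cC=0$ and
$V_v=\star_v^{-1}\dot\star_v$. By (\ref{anom}) and (\ref{c0}) at $t=0$, the
formula holds with
\[
\alpha''=-\tfrac12\int_0^1\str\big(V_vk_n^{g_v}(0)\big)\,d\vol_{g_v}\,dv,
\]
which is local by Lemma 1.1 (ii). Differentiating $\star_v^2=\pm\Id$ shows that
$V_v$ anticommutes with $\star_v$, so Lemma 1.2 applies. \carre

\begin{prop}[Hermitian anomaly]
$\log\cR(t)$ is a polynomial in $t$.
\end{prop}

\pf For the family $\mu_t$ one has $V_t=-2h$ and $V_t^\cC=-2N$. The Laplacian is
conjugate to $\Delta_t$ by $e^{th}$, which commutes with $h$. By (\ref{anom}),
\[
\tfrac{d}{dt}\log\cR(t)=c_0\big(\Str(he^{-u\Delta_t})\big)-\Str(N|_\cC),
\]
and this is a polynomial by (\ref{c0}). \carre

\section{Proof of Theorem 0.1}

\subsection{Outline of the proof}

We first define the main part of the density, for arbitrary $\mu$. Form $k_n$
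with the metric $g'$, and write
$\str(N_0k_n(s))=e^{-s^2|dh|^2}\sum_mp_ms^m$. On $M\setminus Cr(h)$ put
\begin{equation}\label{alpha}
\begin{split}
\alpha'&=\tfrac12Z\big[\str(N_0k_n(\sqrt u))\big]\,d\vol_{g'}\\
&=\tfrac12\Big(-p_0\log|dh|^2+\sum_{m\ge1}\Gamma(m/2)\,p_m|dh|^{-m}\Big)
d\vol_{g'}.
\end{split}
\end{equation}
This is a smooth density and a local quantity. Since $N_0$ anticommutes with
$\star$, Lemma 1.2 shows that it vanishes on every open set where $\mu$ is
parallel. By Proposition 3.1 the same is true of
\[
\alpha_\cF=\alpha'+\alpha''.
\]
So (ii) follows from (i). Again by Proposition 3.1, (i) follows once we show
that $\log\cR=\int\alpha'$ in the setting of subsection 2.2, which we adopt from
now on.

Say that $G(t)$ has {\em free term} $FT(G)=a$ if, as $t\to\infty$, $G(t)-a$ is
$o(1)$ plus a finite linear combination of the functions $t^j$ $(j\ge1)$ and
$t^j\log t$ $(j\ge0)$. The free term is unique and additive. Put
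\[
\beta=\Str(N_0|_\cC)
=\dim\cW\sum_{x\in Cr(h)}(-1)^{h(x)}\big(h(x)-\tfrac n2\big).
\]
The equality $\log\cR=\int\alpha'$ is a consequence of four statements.

\begin{itemize}
\item[(A)] $FT(\log\cR(t))=\log\cR$.
\item[(B)] $\log\cR(t)=\log\cR_{sm}(t)+\log T_{la}(t)$ for large $t$.
\item[(C)] $FT(\log\cR_{sm}(t))=\frac\beta2\log\pi$.
\item[(D)] $FT(\log T_{la}(t))=-\frac\beta2\log\pi
+\int_{M\setminus Cr(h)}\alpha'$.
\end{itemize}

\noindent Statement (A) follows from Proposition 3.2, and (B) is (\ref{split}).
It remains to prove (C) and (D).

\subsection{Asymptotic expansion of $\log\cR_{sm}(t)$}

By Proposition 2.2 (ii), the degree $q$ part of $\range P_t$ has the same
dimension as $\cC^q$, and on it
$I_t^*I_t=(t/\pi)^{n/2-q}(\Id+O(e^{-ct}))$. Proposition 1.4 (ii) gives
\[
\log\cR_{sm}(t)=-\tfrac\beta2\log(t/\pi)+o(1),
\]
which proves (C).

\subsection{Asymptotic expansion of $\log T_{la}(t)$}

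The supertrace of $e^{-u\Delta_t}(\Id-P_t)$ is independent of $u$ and tends to
zero as $u\to\infty$, so it vanishes. Hence
\[
\log T_{la}(t)=\tfrac12Z[\theta_t],\qquad
\theta_t(u)=\Str\big(N_0e^{-u\Delta_t}(\Id-P_t)\big).
\]
We approximate $\theta_t$ by rescalings of functions which do not depend on $t$.
Put
\begin{align*}
e_j(u)&=u^{(j-n)/2}\int_M(1-\eta)\str\big(N_0k_j(\sqrt u)\big)\,d\vol
\qquad(0\le j\le n),\\
b(u)&=u^{-1}\Big(1-(u/\pi)^{n/2}\int_{\R^n}\eta(y)e^{-u|y|^2}dy\Big)\\
&=u^{-1}\pi^{-n/2}\int_{\R^n}\big(1-\eta(y/\sqrt u)\big)e^{-|y|^2}dy .
\end{align*}
The $e_j$ are regular by Lemma 1.1 (i), since $|dh|\ge c$ on $\supp(1-\eta)$.
The first formula for $b$ gives its expansion at $u=0$, and the second gives
\begin{equation}\label{b}
|b(u)|+u|b'(u)|\le Cu^{-1}e^{-cu}.
\end{equation}
So $b$ is regular too.

\begin{prop}
Let
\[
\tilde\theta_t(u)=\beta(\coth ut-1)-\beta t\,b(ut^2)
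+\sum_{j=0}^nt^{n-j}e_j(ut^2).
\]
Then $\int_0^\infty|\theta_t-\tilde\theta_t|\,du/u\to0$ as $t\to\infty$.
\end{prop}

\pf Call a function {\em negligible} on an interval if the integral of its
absolute value against $du/u$ over that interval tends to zero as $t\to\infty$.

First let $u\ge t^{-1/2}$. By (\ref{ell}) and Proposition 2.2 (i),
\[
|\theta_t(u)|\le Ct^{2n+2}\sup_{\lambda\ge t/2}(1+\lambda)^{n+1}e^{-u\lambda}
\le t^Ce^{-ut/4}.
\]
Each term of $\tilde\theta_t$ is also $O(t^Ce^{-cut})$. So both functions are
negligible on $[t^{-1/2},\infty)$.

Now let $u\le t^{-1/2}$, and write
\[
\theta_t(u)=\Str\big((1-\eta)N_0e^{-u\Delta_t}\big)
+\Str\big(\eta N_0e^{-u\Delta_t}\big)-\Str\big(N_0e^{-u\Delta_t}P_t\big).
\]
We treat the three terms separately.

\smallskip

{\em Small spectrum.} By Proposition 2.2, the last supertrace is
$\beta+O(ue^{-ct})$, and the error is negligible.

\smallskip

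{\em Away from the critical points.} By Lemma 1.1 (iii), the first term is
$\sum_jt^{n-j}e_j(ut^2)+O(\eps/(1+\eps t))$. The error is negligible because
$\int_0^1d\eps/(1+\eps t)=\log(1+t)/t$.

\smallskip

{\em Near the critical points.} Take an even $\chi\in C_c^\infty(-r,r)$ equal to
$1$ near $0$, and put
\[
F_u(\lambda)=(4\pi u)^{-1/2}\int_\R\chi(v)e^{-v^2/4u}e^{iv\lambda}\,dv .
\]
Without $\chi$ this would be $e^{-u\lambda^2}$. Integration by parts gives, for
$u\le1$,
\[
|e^{-u\lambda^2}-F_u(\lambda)|\le Ce^{-c/u}(1+\lambda^2)^{-n-1}.
\]
By (S4), waves starting in $\supp\eta$ stay in the balls $B_x$ for $|v|\le r$.
So $F_u(D_t)\eta$ is the direct sum of the corresponding operators for the
models (\ref{model}). Using (\ref{ell}) on $M$, and the bound
$\Tr(\Id+\Delta_t^x)^{-n-1}\le C$ which follows from (S5), we get
\[
\Str(\eta N_0e^{-u\Delta_t})=\sum_{x\in Cr(h)}\Str(\eta N_0e^{-u\Delta_t^x})
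+O(t^{2n+2}e^{-c/u}).
\]
The error is negligible on $(0,t^{-1/2}]$.

The model is a tensor product. On the span of $1$ and $dy_i$, the operator
$e^{-uth_i(2N_i-1)}$ has supertrace $2h_i\sinh ut$, and its product with
$N_i-\frac12$ has supertrace $-\cosh ut$. At a point of index $q$ one has
$\prod h_i=(-1)^q$ and $\sum h_i=n-2q$. So by (S5), with $\kappa=t\tanh ut$, the
pointwise supertrace of $N_0e^{-u\Delta_t^x}$ is
\[
\dim\cW\,(-1)^q\big(q-\tfrac n2\big)\coth(ut)\,
(\kappa/\pi)^{n/2}e^{-\kappa|y|^2}.
\]
Multiplying by $\eta$, integrating and summing over $x$, we obtain
\[
\sum_x\Str(\eta N_0e^{-u\Delta_t^x})=\beta\coth(ut)\big(1-\kappa b(\kappa)\big)
=\beta\coth ut-\beta t\,b(\kappa).
\]

It remains to see that $t\,(b(\kappa)-b(ut^2))$ is negligible. If $ut\le1$, then
$ut^2/2\le\kappa\le ut^2$ and $ut^2-\kappa\le u^3t^4$. By (\ref{b}) the
expression is then $O(ut\,e^{-cut^2})$, whose integral against $du/u$ is
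$O(1/t)$. If $1/t\le u\le t^{-1/2}$, both arguments of $b$ exceed $t/2$, and the
expression is $O(e^{-ct})$. \carre

\noindent{\bf Proof of (D)}\ \ By Proposition 4.1 and (\ref{Z1}),
$\log T_{la}(t)=\frac12Z[\tilde\theta_t]+o(1)$. Since
$\coth ut-1=2\sum_{m\ge1}e^{-2mut}$, its zeta function is
$2(2t)^{-z}\zeta(z)$, where $\zeta$ is Riemann's. From $\zeta(0)=-\frac12$ and
$\zeta'(0)=-\frac12\log2\pi$ we get
\[
Z[\coth ut-1]=\log(t/\pi).
\]
Every other term of $\tilde\theta_t$ has the form $t^mF(ut^2)$ with $F$ regular
and $m\ge0$. By (\ref{Z2}) it contributes $t^m(Z[F]-2c_0(F)\log t)$, which has
free term zero unless $m=0$. Only $e_n$ has $m=0$. Therefore, by (\ref{alpha}),
\[
FT(\log T_{la}(t))=-\tfrac\beta2\log\pi+\tfrac12Z[e_n]
=-\tfrac\beta2\log\pi+\int_M(1-\eta)\alpha' .
\]
Finally $\eta\alpha'=0$, because $\mu$ is parallel on the balls $B_x$. This
proves (D), and with it Theorem 0.1. \carre

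\section*{Bibliography}

\begin{description}
\item[{[BFK]} D. Burghelea, L. Friedlander, T. Kappeler:] ``Relative torsion for
representations in finite type Hilbert modules'', arXiv:dg-ga/9711018.
\item[{[BFK1]} D. Burghelea, L. Friedlander, T. Kappeler:] ``Asymptotic
expansion of the Witten deformation of the analytic torsion'', J. Funct. Anal.
137 (1996), 320--363.
\item[{[BFK2]} D. Burghelea, L. Friedlander, T. Kappeler:] ``Relative torsion'',
Commun. Contemp. Math. 3 (2001), 15--85; arXiv:math/9909186.
\item[{[BFKM]} D. Burghelea, L. Friedlander, T. Kappeler, P. McDonald:]
``Analytic and Reidemeister torsion for representations in finite type Hilbert
modules'', GAFA 6 (1996), 751--859.
\item[{[Br]} M. Braverman:] ``New proof of the Cheeger--M\"uller theorem'', Ann.
Global Anal. Geom. 23 (2003), 77--92; arXiv:math/0112040.
\item[{[BZ]} J.-M. Bismut, W. Zhang:] ``An extension of a theorem by Cheeger and
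M\"uller'', with an appendix by F. Laudenbach, Ast\'erisque 205 (1992).
\item[{[BZ2]} J.-M. Bismut, W. Zhang:] ``Milnor and Ray--Singer metrics on the
equivariant determinant of a flat vector bundle'', GAFA 4 (1994), 136--212.
\item[{[C]} J. Cheeger:] ``Analytic torsion and the heat equation'', Ann. of
Math. 109 (1979), 259--322.
\item[{[CGT]} J. Cheeger, M. Gromov, M. Taylor:] ``Finite propagation speed,
kernel estimates for functions of the Laplace operator, and the geometry of
complete Riemannian manifolds'', J. Diff. Geom. 17 (1982), 15--53.
\item[{[Ch]} P. Chernoff:] ``Essential self-adjointness of powers of generators
of hyperbolic equations'', J. Funct. Anal. 12 (1973), 401--414.
\item[{[CMM]} A. Carey, V. Mathai, A. Mishchenko:] ``On analytic torsion over
$C^*$-algebras'', preprint, as cited in [BFK].
\item[{[DY]} X. Dai, J. Yan:] ``Witten deformation on non-compact manifolds:
heat kernel expansion and local index theorem'', arXiv:2011.05468.
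\item[{[Gi]} P. Gilkey:] ``Invariance theory, the heat equation and the
Atiyah--Singer index theorem'', Publish or Perish, 1984.
\item[{[HS]} B. Helffer, J. Sj\"ostrand:] ``Puits multiples en m\'ecanique
semi-classique IV'', Comm. PDE 10 (1985), 245--340.
\item[{[M]} W. M\"uller:] ``Analytic torsion and R-torsion of Riemannian
manifolds'', Adv. Math. 28 (1978), 233--305.
\item[{[RS]} D. Ray, I. Singer:] ``R-torsion and the Laplacian on Riemannian
manifolds'', Adv. Math. 7 (1971), 145--210.
\item[{[Si]} B. Simon:] ``Semiclassical analysis of low lying eigenvalues I'',
Ann. Inst. H. Poincar\'e A 38 (1983), 295--308.
\item[{[Wi]} E. Witten:] ``Supersymmetry and Morse theory'', J. Diff. Geom. 17
(1982), 661--692.
\item[{[Z]} W. Zhang:] ``An extended Cheeger--M\"uller theorem for covering
spaces'', Topology 44 (2005), 1093--1131.
\end{description}

\end{document}
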